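\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{Optimal sweepouts from families of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riemannian $2$-sphere which is covered with nonzero degree by a one-parameter family of closed curves of length less than $L$ has a sweepout by disjoint simple curves of length less than $L$. This was previously known for odd degree. The main step, a reduction to degree one, holds for all Finsler metrics.

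We also construct metrics on $S^n$, $n\ge 3$, for which the analogous reduction fails. Together these results answer a question of N.~Hingston and H.-B.~Rademacher in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Riemannian or Finsler metric on $S^2$. Let $\Lambda$ be the space of closed curves $S^1=\R/\Z\to S^2$ of class $H^1$, let $\ell$ denote length, and put $\Lambda^{<L}=\{\ell<L\}$. A \emph{closed family} is a continuous map $S^1\to\Lambda$. Its \emph{degree} is the degree of the associated map from the torus to $S^2$, and it is a \emph{sweepout} if the degree is one. The infimum over all sweepouts of the maximal length is Birkhoff's width $W$, which is the length of a closed geodesic \cite{Bir}.

For Riemannian metrics, sweepouts can be simplified at no cost in length. The first part of the following theorem is due to G.~R.~Chambers and Y.~Liokumovich, and the second to E.~W.~Chambers, G.~R.~Chambers, A.~de~Mesmay, T.~Ophelders and R.~Rotman.

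\begin{theorem}[{\cite[Theorem 1.2]{CL2}, \cite[Theorem 1.3]{CCMOR}}]\label{thm:known}
If a Riemannian $2$-sphere has a sweepout by curves of length less than $L$, then it has a sweepout by simple or constant curves of length less than $L$. Moreover, there is a diffeomorphism from the round sphere which takes every parallel to a curve of length less than $L$.
\end{theorem}

Both papers point out that a closed family of odd degree is enough. The restriction comes from a parity count in \cite{CL2}, which gives no information in even degree. We remove it.

\begin{theorem}\label{thm:simple}
If a Riemannian $2$-sphere has a closed family of any nonzero degree whose curves have length less than $L$, then both conclusions of Theorem \ref{thm:known} hold.
\end{theorem}

An energy bound $\int|\gamma'|^2<E$ can be preserved too: replace $L$ by $\min(L,\sqrt E)$ and parametrize the parallels with constant speed. Theorem \ref{thm:simple} follows from Theorem \ref{thm:known} and the next result, which is the core of this article.

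\begin{theorem}\label{thm:main}
Let $S^2$ carry a Finsler metric, not necessarily reversible. If $\Lambda^{<L}$ contains a closed family of nonzero degree, then it contains a sweepout.
\end{theorem}

The construction in \cite{CL2} reverses the direction of some arcs, whereas ours never does. For non-reversible metrics Theorem \ref{thm:main} therefore goes beyond \cite{CL2} in odd degree as well.

The proof has two steps. In Section \ref{sec:bridges} we work just above the lowest level $L_0$ at which a nonzero degree occurs. Below $L_0$ every curve has a preferred normalization of its winding numbers, and the curves that we need above $L_0$ fall below it when they are cut at a self-intersection. We find a curve $c$ and a closed family through $c$, of some degree $d\neq0$, which changes the rotation number of $c$ from $\rho$ to $\rho+2d$. In Section \ref{sec:proof} we define, for each prime $p$, an invariant of curves by summing over ways of cutting them into at most $p$ loops. It shows that $p$ divides neither $\rho$ nor $\rho+2d$. Hence both numbers are $\pm1$, and so is $d$.

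We take from \cite{CL2} the idea of following a self-intersection through a homotopy and cutting along it, and the relation between degree and turning number. Lemma \ref{lem:contraction} is a variant of \cite[Proposition 3.1]{CL2}. The cancellations in Lemmas \ref{lem:contraction} and \ref{lem:marked} are those which make Turaev's cobracket \cite{T} and its framed version \cite{AKKN} well defined.

For a homology class $X$ of the free loop space of a Riemannian or Finsler manifold, the \emph{critical level} is
$$cr(X)=\inf\{L: X\text{ is in the image of }H_*(\Lambda^{<L})\}.$$
Using the square root of the energy in place of length gives the same number. Hingston and Rademacher \cite[Section 3]{HR} asked whether there are a metric on $S^n$ and a nonzero integer $k$ with $cr(kX)<cr(X)$, where $X$ generates $H_{n-1}(\Lambda S^n;\Z)\cong\Z$; see also \cite{BM}. The case of a Riemannian $2$-sphere and odd $k$ is excluded by \cite[Corollary 1.3]{CL2}, and Kawamoto and Shelukhin \cite{KS} treated an analogue in Hamiltonian Floer theory. For $n=2$ the answer is always no.

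\begin{corollary}\label{cor:HR}
For every Finsler metric on $S^2$ and every integer $k\ne0$, the generator $X$ of $H_1(\Lambda;\Z)$ satisfies $cr(kX)=cr(X)=W$.
\end{corollary}

In the last section we show that in all other dimensions the answer is yes.

\begin{theorem}\label{thm:higher}
For every $n\ge3$ and $\epsilon>0$ there is a Riemannian metric on $S^n$ for which the generator $X$ of $H_{n-1}(\Lambda S^n;\Z)$ satisfies
$$cr(2X)<\left(\tfrac12+\epsilon\right)cr(X).$$
\end{theorem}

\section{Winding numbers and Reidemeister moves}

\subsection{Winding functions}

Orient $S^2$. The image of a curve $\gamma\in\Lambda$ has measure zero. For distinct points $x,y$ off $\gamma$, identify $H_1(S^2\setminus\{x,y\})$ with $\Z$ by means of a small positive circle around $x$. A \emph{winding function} of $\gamma$ is a function $w:S^2\setminus\gamma\to\Z$ such that $w(x)-w(y)$ is the class of $\gamma$ in this group. It exists and is unique up to an additive integer.

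The pairs $(\gamma,w)$ form an infinite cyclic cover of $\Lambda$. A path $(\gamma_t,w_t)$ in this cover is continuous when, for each $x$, the number $w_t(x)$ is locally constant on $\{t:x\notin\gamma_t\}$. Counting with signs the passages of $\gamma_t$ over a regular value shows that a closed family of degree $d$ lifts to a path from $(\gamma,w)$ to $(\gamma,w+d)$. (This fixes our orientation of the torus.)

If $\gamma(a)=\gamma(b)$ with $a\ne b$, the restrictions of $\gamma$ to the arcs $[a,b]$ and $[b,a]$, rescaled linearly, are closed curves, which we call \emph{subcurves}. Their lengths add up to $\ell(\gamma)$, and a sum of winding functions of the two is a winding function of $\gamma$. Orientation-preserving changes of parameter are realized by paths in $\Lambda$ that change neither length nor winding functions, so we will ignore them.

\subsection{Normal curves}

A piecewise smooth closed curve is \emph{normal} if its one-sided velocities are nonzero, it does not reverse direction at a corner, and its multiple points are finitely many transverse double points away from the corners. We call these double points \emph{crossings}. Label the parameters $a,b$ of a crossing $e$ so that $(\gamma'(a),\gamma'(b))$ is a positive frame, and set
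$$\gamma_e^+=\gamma|_{[a,b]},\qquad \gamma_e^-=\gamma|_{[b,a]}.$$
Both subcurves are normal.

For $x\notin\gamma$, let $T_x(\gamma)$ be the turning number of $\gamma$ under an orientation-preserving stereographic projection from $x$, with exterior angles in $(-\pi,\pi)$ counted at the corners. When $x$ crosses $\gamma$ from right to left, $w(x)$ increases by $1$ and $T_x$ decreases by $2$ (see the proof of the degree formula in \cite[Section 2.2]{CL2}). So the \emph{rotation number}
$$\rho(\gamma,w)=T_x(\gamma)+2w(x)$$
does not depend on $x$. A small simple circle with $w=0$ outside has $\rho=\pm1$. We have
\begin{align}
\rho(\gamma,w+d)&=\rho(\gamma,w)+2d,\label{eq:shift}\\
\rho(\gamma,w^++w^-)&=\rho(\gamma_e^+,w^+)+\rho(\gamma_e^-,w^-).\label{eq:add}
\end{align}
The second identity holds because the two corners created at $e$ have opposite exterior angles.

\subsection{Generic homotopies}

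A smooth homotopy is \emph{generic} if its curves are normal except at finitely many times, at each of which a single Reidemeister move occurs. The moves are a cusp (Type 1), a self-tangency (Type 2) and a triple point (Type 3). Any smooth closed family becomes generic after an arbitrarily small perturbation. So does any smooth homotopy between normal curves, with its ends fixed \cite[Proposition 2.1]{CL1}.

\begin{lemma}\label{lem:moves}
The following hold along a lift $(\gamma_t,w_t)$ of a generic homotopy.
\begin{enumerate}
\item As long as a crossing $e$ is not created or destroyed, the curves $\gamma_e^\pm$ vary continuously in $\Lambda$, also through Type 3 moves. The rotation number changes only at Type 1 moves.
\item Let $e,f$ be the crossings created or destroyed in a Type 2 move. At the moment of tangency, $\gamma_e^+$ and $\gamma_f^-$ converge to one of the two subcurves at the point of tangency, and $\gamma_e^-$ and $\gamma_f^+$ converge to the other.
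\item Let $e$ be the crossing created or destroyed in a Type 1 move. For some sign $\eta=\pm1$, the subcurve $\gamma_e^{\eta}$ converges to the whole curve at the moment of the move, and $\gamma_e^{-\eta}$ converges to a constant curve. The rotation number on the side where $e$ exists exceeds the one on the other side by $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parameters of a transverse intersection vary smoothly. Near a given time we can compute $\rho$ using one point $x$ off the curve, and turning numbers are invariant under regular homotopy \cite{Wh}. This proves (1). In (2), the same two arcs meet at $e$ and at $f$ with opposite signs. In (3), a counterclockwise small loop adds $1$ to the turning number. Its tangent turns through an angle between $\pi$ and $2\pi$, so its initial and final velocities form a negative frame, and the loop is $\gamma_e^-$. The clockwise case is symmetric.
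\end{proof}

\section{Families just above the first critical level}\label{sec:bridges}

Let $L_0$ be the infimum of those $L$ for which $\Lambda^{<L}$ contains a closed family of nonzero degree. It is positive, since very short curves can be contracted canonically to their starting points. Put
$$\V=\Lambda^{<L_0}.$$
The set $\V$ is open and contains all subcurves of its elements. By compactness, every closed family in $\V$ has degree zero. Likewise, the hypothesis of Theorem \ref{thm:main} implies $L>L_0$. We fix such an $L$ until the end of Section \ref{sec:proof}.

\subsection{Bridges}

\begin{definition}
A \emph{bridge} is a generic homotopy through immersed curves in $\Lambda^{<L}$ such that its two ends are normal curves in $\V$, and every subcurve of each of its curves lies in $\V$.
\end{definition}

In particular, a bridge has no Type 1 moves.

\begin{lemma}\label{lem:tight}
Some closed family of nonzero degree is a concatenation of finitely many bridges and paths in $\V$.
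\end{lemma}

\begin{proof}
We use one step of Birkhoff's shortening process. Choose $N$ so large that points at distance at most $(L_0+1)/N$ are joined by a unique minimizing geodesic, depending continuously on the points. For each $j\geq 1$, take a smooth closed family of nonzero degree in $\Lambda^{<L_0+1/j}$. Reparametrize each curve by the integral of its speed plus a small positive constant. Then the points $x_i=\gamma(i/N)$ divide it into arcs of length less than $(L_0+1/j)/N$.

Replace each curve by the geodesic polygon with vertices $x_i$, and then by the polygon whose vertices are the midpoints $m_i$ of the sides $x_ix_{i+1}$. Each side is traversed with constant speed in time $1/N$. These replacements do not increase length. For large $N$ they move points only slightly, so they preserve the degree.

Take a curve of length at least $L_0-1/j$ from the $j$th family of polygons, for infinitely many $j$, and pass to a subsequence along which the vertices converge. In the limit,
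$$L_0\le\sum_i \operatorname{dist}(m_i,m_{i+1})\le\sum_i\operatorname{dist}(x_i,x_{i+1})\le L_0,$$
and each term of the last sum is at most $L_0/N$. So all sides have length $L_0/N$, and each path $m_ix_{i+1}m_{i+1}$ is minimizing and has no corner. The limit is therefore a closed geodesic of length $L_0$, and the first derivatives converge uniformly as well.

Thus, for large $j$, all curves of length at least $L_0-1/j$ in the $j$th family are as close as we wish, together with their derivatives, to the compact set $\mathcal G$ of closed geodesics of length $L_0$. Mollify the family in both variables and perturb it to be generic. We obtain a family in $\Lambda^{<L_0+2/j}$ whose curves of length at least $L_0-1/(2j)$ are $C^1$-close to $\mathcal G$. Such curves are immersed, and all their subcurves have length at least some $\mu>0$ independent of $j$. Since subcurves come in complementary pairs, they also have length less than $L_0+2/j-\mu$. Fix $j$ with $2/j<\min(\mu,L-L_0)$.

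The degree is nonzero, so by \eqref{eq:shift} and Lemma \ref{lem:moves}(1) the family has a Type 1 move. At that time $\ell<L_0-1/(2j)$. Hence we can cover the compact set of times at which $\ell\ge L_0$ by finitely many disjoint intervals on which $\ell>L_0-1/(2j)$, and whose endpoints give normal curves in $\V$. These intervals are bridges.
\end{proof}

\subsection{Preferred winding functions}

The cyclic cover is trivial over $\V$, so it has a continuous section $\gamma\mapsto w_\gamma$ there. We are free to add a constant to this section on each component of $\V$, and we require $w_\gamma=0$ for constant curves. The \emph{discrepancy} of a bridge from $\beta_0$ to $\beta_1$ is the integer $d$ such that its lift starting at $(\beta_0,w_{\beta_0})$ ends at $(\beta_1,w_{\beta_1}+d)$.

Form a graph whose vertices are the components of $\V$ and whose edges are the bridges from Lemma \ref{lem:tight}. Choose a maximal forest in this graph, and adjust the constants so that all bridges in the forest have discrepancy zero. From now on the section is fixed, and we call $w_\gamma$ the \emph{preferred} winding function.

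\begin{definition}
An \emph{allowed path} is a finite concatenation of paths of two kinds: paths $(\gamma_t,w_{\gamma_t})$ with $\gamma_t\in\V$, and arbitrary lifts of bridges.
\end{definition}

Since $\V$ is open, an allowed path between smooth normal curves can be made generic. Along a generic allowed path all subcurves lie in $\V$. Type 1 moves occur only in the portions of the first kind, where the winding function is the preferred one.

\begin{lemma}\label{lem:loop}
There are a smooth normal curve $c\in\V$, an integer $d\ne0$, and an allowed path from $(c,w_c)$ to $(c,w_c+d)$.
\end{lemma}

\begin{proof}
The degree of the family in Lemma \ref{lem:tight} is the sum of the discrepancies of its bridges. So one of them, from $\beta_0$ to $\beta_1$ say, has discrepancy $d\ne0$. Put $c=\beta_1$. By maximality of the forest, we can go from $c$ to $\beta_0$ using paths in $\V$ and bridges of discrepancy zero. This gives an allowed path from $(c,w_c)$ to $(\beta_0,w_{\beta_0})$, which we continue along the chosen bridge.
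\end{proof}

This path projects to a closed family of degree $d$ in $\Lambda^{<L}$. Our goal is to prove that $d=\pm1$.

\subsection{Existence of a contraction}

\begin{lemma}\label{lem:contraction}
There is an allowed path from $(c,w_c)$ to a constant curve with the zero winding function.
\end{lemma}

\begin{proof}
For $\gamma\in\V$, let $\varphi(\gamma)=1$ if there is such a path from $(\gamma,w_\gamma)$, and let $\varphi(\gamma)=0$ otherwise. The function $\varphi$ is locally constant. Suppose that $\varphi(c)=0$, make the path of Lemma \ref{lem:loop} generic, and consider along it the quantity
$$Q(\gamma,w)=\rho(\gamma,w)+\sum_e\big(\varphi(\gamma_e^+)-\varphi(\gamma_e^-)\big).$$
By Lemma \ref{lem:moves}(1) and (2), $Q$ can change only at a Type 1 move. At such a move the whole curve has $\varphi=0$, since an allowed path joins it, with its preferred winding function, to $(c,w_c)$. The small loop has $\varphi=1$. By Lemma \ref{lem:moves}(3), the new crossing contributes $-\eta$ while $\rho$ increases by $\eta$. So $Q$ is constant. But $Q(c,w_c+d)=Q(c,w_c)+2d$ by \eqref{eq:shift}, a contradiction.
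\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A sum over trees}

Let $\gamma$ be a normal curve all of whose subcurves lie in $\V$, and let $w$ be any winding function of $\gamma$. Whenever a curve in $\V$ appears with no winding function specified, the preferred one is understood.

A set $S$ of crossings of $\gamma$ is \emph{unlinked} if no two of the corresponding pairs of parameters separate each other on $S^1$. Splitting $\gamma$ successively into subcurves at the crossings in such a set produces $|S|+1$ normal curves $\gamma_v$. They are the vertices of a tree whose edges are the elements of $S$. If $S\ne\emptyset$, then all $\gamma_v$ lie in $\V$, and we put
$$\rho_v=\rho(\gamma_v,w_{\gamma_v}),\qquad \delta(S)=w-\sum_v w_{\gamma_v}.$$
Being a difference of two winding functions of $\gamma$, the \emph{defect} $\delta(S)$ is an integer. For $S=\emptyset$ there is a single vertex, and we put $\rho_v=\rho(\gamma,w)$ and $\delta(\emptyset)=0$. We write $\delta(e)$ for $\delta(\{e\})$. By \eqref{eq:shift} and \eqref{eq:add},
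\begin{equation}\label{eq:defect}
\rho(\gamma,w)=\rho(\gamma_e^+)+\rho(\gamma_e^-)+2\delta(e).
\end{equation}

For a prime $p$, define
\begin{equation}\label{eq:M}
M_p(\gamma,w)=\sum_{S}z^{\delta(S)}\sum_{k}\ \prod_v\frac{\rho_v^{\,k_v-1}}{(k_v-1)!}\ \prod_{e\in S}\frac1{k(e)}\ \in\ \mathbb F_p[z,z^{-1}].
\end{equation}
Here $S$ runs over unlinked sets, and $k$ runs over assignments of positive integers $k_v$ to the vertices with $\sum_v k_v=p$. The number $k(e)$ is the sum of the $k_v$ over the pieces $\gamma_v$ that make up $\gamma_e^+$, and $0^0=1$. All denominators are prime to $p$. For example, $M_2=\rho+\sum_e z^{\delta(e)}$.

\begin{proposition}\label{prop:invariant}
$M_p$ takes the same value at all normal curves of a generic allowed path.
\end{proposition}

We will deduce this from the invariance of a generating function attached to curves with a marked point.

\subsection{Curves with a marked point}

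A \emph{mark} on a closed curve $\gamma$ is a parameter $u$ such that $\gamma$ is a smooth immersion near $u$ and $\gamma(u)$ is not a multiple point. For a crossing $e$, let $\gamma_e^u$ be the subcurve at $e$ which contains $u$, and let $\hat\gamma_e^u$ be the other one. Set $\epsilon_e(u)=\pm1$ according as $\gamma_e^u=\gamma_e^\pm$.

Root the tree of each unlinked set $S$ at the piece containing $u$. For real numbers $\sigma\le\tau$, define
$$\Phi(\gamma,w,u;\sigma,\tau)=\sum_S z^{\delta(S)}\prod_{e\in S}\big(-\epsilon_e(u)\big)\int\exp\Big(\sum_v\rho_v\tau_v\Big)\prod_{v\ne\mathrm{root}}d\tau_v .$$
In the integral $\tau_{\mathrm{root}}=\tau$, and the other variables range over $\sigma\le\tau_v\le\tau_{\mathrm{parent}(v)}$. This is a Laurent polynomial in $z$ whose coefficients extend to entire functions of $(\sigma,\tau)$.

\begin{lemma}\label{lem:coefficient}
For every mark $u$, the coefficient of $\tau^{p-1}$ in $\Phi(\gamma,w,u;0,\tau)$ is a Laurent polynomial over $\mathbb Q$ with denominators prime to $p$, and its reduction modulo $p$ is $M_p(\gamma,w)$.
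\end{lemma}

\begin{proof}
Expand $\exp(\rho_v\tau_v)=\sum_{k_v\ge1}(\rho_v\tau_v)^{k_v-1}/(k_v-1)!$ and integrate, starting from the leaves. An edge $e$ contributes the factor $-\epsilon_e(u)/a_e$, where $a_e$ is the sum of the $k_v$ on the side of $e$ away from the root. The resulting power of $\tau$ is $\sum k_v-1$. Suppose that $\sum k_v=p$. If $\epsilon_e(u)=-1$, then $a_e=k(e)$. If $\epsilon_e(u)=1$, then $a_e=p-k(e)$. In both cases $-\epsilon_e(u)/a_e\equiv1/k(e)$ modulo $p$.
\end{proof}

Put $\Psi=\exp(-\rho(\gamma,w)\sigma)\,\Phi$. We suppress $w$, $u$, $\sigma$ and $\tau$ from the notation, and give $\gamma_e^u$ the mark that it inherits from $\gamma$.

\begin{lemma}\label{lem:ode}
We have $\Psi=1$ when $\sigma=\tau$, and
\begin{equation}\label{eq:ode}
\partial_\sigma\Psi(\gamma)=-\rho(\gamma,w)\Psi(\gamma)+\sum_e\epsilon_e(u)\,\big(z\exp(-2\sigma)\big)^{\delta(e)}\,\Psi(\gamma_e^u).
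\end{equation}
\end{lemma}

\begin{proof}
When $\sigma=\tau$, only $S=\emptyset$ contributes. The $\sigma$-derivative of the integral belonging to $S$ is minus the sum, over the leaves $v$ other than the root, of the integrals over the faces $\tau_v=\sigma$. Let $e$ be the edge at such a leaf. Then $\gamma_v=\hat\gamma_e^u$, and $S'=S\setminus\{e\}$ is an unlinked set of crossings of $\gamma_e^u$. Every pair $(e,S')$ arises exactly once in this way. Moreover $\delta(S)=\delta(e)+\delta(S')$, where $\delta(S')$ is computed for $\gamma_e^u$, and the signs of the crossings in $S'$ are the same in $\gamma$ and in $\gamma_e^u$. Therefore
$$\partial_\sigma\Phi(\gamma)=\sum_e\epsilon_e(u)\,z^{\delta(e)}\exp\big(\rho(\hat\gamma_e^u)\sigma\big)\,\Phi(\gamma_e^u).$$
Substituting the definition of $\Psi$ and using \eqref{eq:defect} gives \eqref{eq:ode}.
\end{proof}

A \emph{marked homotopy} is a path $\gamma_t$ in $\Lambda$ with a continuously varying mark $u_t$, such that near the mark $\gamma_t$ depends continuously on $t$ in the $C^1$ topology. It need not be smooth or generic away from the mark.

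\begin{lemma}\label{lem:marked}
The function $\Psi$ is the same at the two ends of a marked homotopy between normal curves in each of the following cases:
\begin{enumerate}
\item[(i)] the homotopy lies in $\V$ and carries the preferred winding functions;
\item[(ii)] the homotopy is a portion of a bridge and carries any continuous choice of winding functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_m=\partial_\sigma^m\Psi|_{\sigma=\tau}$. By analyticity it suffices to prove the statement for each $\Psi_m$, which we do by induction. We have $\Psi_0=1$. Assume that the statement holds, in both cases, for $\Psi_0,\dots,\Psi_m$.

In case (i) we may take the homotopy to be smooth and generic. Indeed, rounding the corners of the two end curves changes none of the data in the definition of $\Phi$. An approximation of the homotopy which is close in $H^1$, and close in $C^1$ near the mark, is still marked and still lies in $\V$. In case (ii) the homotopy is already generic.

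Differentiating \eqref{eq:ode} $m$ times gives
\begin{equation}\label{eq:recursion}
\Psi_{m+1}(\gamma)=-\rho(\gamma,w)\Psi_m(\gamma)+\sum_e\epsilon_e(u)\,G\big(\delta(e),\gamma_e^u\big),
\end{equation}
where
$$G(j,\alpha)=\partial_\sigma^m\Big[\big(z\exp(-2\sigma)\big)^{j}\,\Psi(\alpha)\Big]_{\sigma=\tau}.$$
For fixed $j$, this is a fixed linear combination of $\Psi_0(\alpha),\dots,\Psi_m(\alpha)$. By induction it is the same at the two ends of any marked homotopy in $\V$ between normal curves. Also $G(0,\alpha)=\Psi_m(\alpha)$. We now follow the terms of \eqref{eq:recursion} along the homotopy, noting that $\Psi_m(\gamma)$ is constant by induction.

As long as a crossing $e$ persists, $\epsilon_e(u)$ and $\delta(e)$ are constant, and $\gamma_e^u$ traces a marked homotopy in $\V$. So the term of $e$ is constant. The rotation number is constant between Type 1 moves.

Consider the two crossings $e,f$ of a Type 2 move. The point of tangency is not the marked point. By Lemma \ref{lem:moves}(2), $\epsilon_e(u)=-\epsilon_f(u)$, and $\gamma_e^u$ is joined to $\gamma_f^u$ by a marked homotopy in $\V$ passing through a subcurve at the point of tangency. Continuity of the preferred winding functions gives $\delta(e)=\delta(f)$. Hence the two terms cancel.

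Finally, consider the crossing $e$ of a Type 1 move. This occurs only in case (i). The mark is not at the cusp, so $\gamma_e^u$ is the large subcurve and $\epsilon_e(u)$ is the sign $\eta$ of Lemma \ref{lem:moves}(3). Letting the small loop shrink, we find $\delta(e)=w_\gamma-w_\gamma-0=0$. In the same limit $\gamma_e^u$ becomes the whole curve, so it is joined by a marked homotopy in $\V$ to the curves $\gamma_t$. The term of $e$ therefore equals $\eta\,\Psi_m(\gamma)$. This cancels the change $-\eta\,\Psi_m(\gamma)$ in the first term of \eqref{eq:recursion}.

Thus $\Psi_{m+1}$ is constant, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
Every curve of a generic homotopy has a mark, and that parameter remains a mark at nearby times. So we can divide the path, at normal curves, into finitely many marked homotopies of the kinds (i) and (ii). On each of them $\Phi|_{\sigma=0}=\Psi|_{\sigma=0}$ is constant by Lemma \ref{lem:marked}, and hence so is $M_p$ by Lemma \ref{lem:coefficient}. Since \eqref{eq:M} does not involve the mark, the values on consecutive pieces agree.
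\end{proof}

\subsection{The degree is $\pm1$}

Let $c$ and $d$ be as in Lemma \ref{lem:loop}, put $\rho=\rho(c,w_c)$, and let $p$ be any prime. By Lemmas \ref{lem:loop} and \ref{lem:contraction}, both $(c,w_c)$ and $(c,w_c+d)$ are joined by allowed paths to a small simple circle with $w=0$ outside. This circle has no crossings and has rotation number $\pm1$, so its invariant is $1/(p-1)!$.

Let $R(z)$ be the contribution of the nonempty sets $S$ to $M_p(c,w_c)$. Replacing $w_c$ by $w_c+d$ increases the defect of each nonempty set by $d$, and does not change its numbers $\rho_v$. Proposition \ref{prop:invariant} therefore gives
$$\frac{\rho^{\,p-1}}{(p-1)!}+R(z)=\frac1{(p-1)!}=\frac{(\rho+2d)^{p-1}}{(p-1)!}+z^dR(z)$$
in $\mathbb F_p[z,z^{-1}]$. Both $R(z)$ and $z^dR(z)$ are thus constants. As $d\ne0$, this forces $R=0$, and so $p$ divides neither $\rho$ nor $\rho+2d$.

This holds for every prime. Hence $\rho$ and $\rho+2d$ both belong to $\{1,-1\}$, and $d=\pm1$. The closed family of Lemma \ref{lem:loop}, reversed in time if necessary, is a sweepout in $\Lambda^{<L}$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:simple}. \qed

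\begin{proof}[Proof of Corollary \ref{cor:HR}]
The degree identifies $H_1(\Lambda;\Z)$ with $\Z$, and the image of $H_1(\Lambda^{<L};\Z)$ is generated by the degrees of the closed families in $\Lambda^{<L}$. By Theorem \ref{thm:main}, this image is $0$ for $L\le W$ and $\Z$ for $L>W$.
\end{proof}

\section{Spheres of higher dimension}

In this section we prove Theorem \ref{thm:higher}. We build a sphere containing a family of discs, each with two tall fingers, which are interchanged by going around a loop in the family. A short curve can pass over only one finger at a time. Choosing which finger comes first then requires a double cover.

Recall that the degree of the evaluation map identifies $H_{n-1}(\Lambda S^n;\Z)$ with $\Z$.

\subsection{The metric}

Write points of $\R^{n+1}$ as $(x,y)$, with $x\in\C$ and $y=(\zeta,y')\in\C\times\R^{n-3}$. Let $\kappa:[0,2]\to[0,1]$ be a concave function with $\kappa=1$ on $[0,1]$ and $\kappa(2)=0$, chosen so that
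$$\Sigma=\{(x,y): |x|\le2,\ |y|=\kappa(|x|)\}$$
is a smooth $n$-sphere. The part of $\Sigma$ where $|x|\le1$ is the product of the unit disc and the unit sphere $S^{n-2}$. Let $g_0$ be the induced metric.

Choose a smooth function $\chi:S^{n-2}\to[0,1]$ equal to $1$ where $|\zeta|\ge1/2$ and to $0$ where $|\zeta|\le1/4$. Choose a smooth nonincreasing function $b$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. For $\zeta\ne0$, let $\pm\omega(y)$ be the square roots of $\zeta/|\zeta|$. On $\{|x|\le 1\}$, set
$$f(x,y)=\chi(y)\Big(b\big(|x-\tfrac12\omega(y)|\big)+b\big(|x+\tfrac12\omega(y)|\big)\Big),$$
and extend $f$ by zero to a smooth function on $\Sigma$. Our metric is
$$g=g_0+h^2\,df^2+\lambda^2|dy|^2,$$
where $h>0$, and $\lambda$ is sufficiently large compared with $h$. We will show that
\begin{equation}\label{eq:bounds}
cr(2X)\le2h+4\pi,\qquad cr(X)\ge4h.
\end{equation}
For large $h$ this proves the theorem.

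\subsection{A short cycle of degree two}

For $\nu=(\xi,y')\in S^{n-2}$, put
$$y(\nu)=(\xi^2/|\xi|,\,y'),\qquad a(\nu)=\xi/\max(|\xi|,\tfrac14),$$
with $\xi^2/|\xi|=0$ when $\xi=0$. The map $\nu\mapsto y(\nu)$ has degree $2$. For $r\in[0,2]$, consider the circle
$$\theta\mapsto\big(\max(1-r,0)\,a(\nu)+r\exp(2\pi i\theta),\ \kappa(r)\,y(\nu)\big)\in\Sigma .$$
It does not depend on $\nu$ when $r=2$, and it is constant when $r=0$. So we have an $(n-1)$-disc of curves, which we close up to a cycle by adding constant curves. Deforming $a$ to $0$ turns the disc into the standard sweepout of $\Sigma$ by circles, precomposed with a map of degree $2$. The cycle therefore represents $\pm2X$.

On each circle $y$ is constant, and the $g_0$-length is at most $4\pi$. The function $f$ vanishes on the circle unless $r<1$ and $|\xi|>1/4$. In that case we may take $\omega=a(\nu)$, and the distances from the circle to $\omega/2$ and to $-\omega/2$ are
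$$\big||\tfrac12-r|-r\big|\qquad\text{and}\qquad|\tfrac32-2r|.$$
The first is less than $1/4$ only if $1/8<r<3/8$, and the second only if $5/8<r<7/8$. So at most one of the two terms of $f$ is nonzero on the circle. The distance to a fixed point has at most two intervals of monotonicity along a circle, so the total variation of $f$ is at most $2$. This gives the first inequality in \eqref{eq:bounds}.

\subsection{Short cycles have even degree}

Suppose that $X$ is represented by curves of length less than $4h$. Every integral homology class has an odd multiple which is the image of the fundamental class of a closed oriented manifold \cite[\S15]{CF}. So there are a closed oriented $(n-1)$-manifold $P$ and a smooth map $F:P\times S^1\to\Sigma$ of odd degree whose curves $F(q,\cdot)$ have length less than $4h$.

Along each curve, $y$ stays within $4h/\lambda$ of $Y(q)=y(F(q,0))$. Let $P_0=\{|Y|\ge r_0\}$, where $r_0\in(1/4,1/2)$ is a regular value of $|Y|$, and let $\Pi=Y/|Y|:P_0\to S^{n-2}$. For large $\lambda$, the curves with $q$ outside $P_0$ or near $\partial P_0$ avoid $\{|x|\le1\}$. At points of the other curves where $|x|\le 1$, the coordinate $y$ is within $8h/\lambda$ of $\Pi(q)$.

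Let $A\subset S^{n-2}$ be the set where $|\zeta|>3/4$, and let
$$\tilde A=\{(y,\omega): y\in A,\ \omega^2=\zeta/|\zeta|\}.$$
This double cover of $A$ is connected. Let $\tilde P$ be the induced double cover of $\Pi^{-1}(A)$, with its proper map $\tilde\Pi:\tilde P\to\tilde A$. For $(q,\omega)\in\tilde P$, let $\alpha_q$ be the plane curve $x(F(q,\cdot))$, and let $B_\pm$ be the closed discs of radius $1/16$ centered at $\pm\omega/2$.

\emph{The curve $\alpha_q$ cannot meet both $B_+$ and $B_-$.} Indeed, for large $\lambda$ we have $f=1$ at points of $F(q,\cdot)$ with $x\in B_\pm$, and $f=0$ at points with $\operatorname{Re}(x\bar\omega)=0$. If both discs were met, $f$ would have total variation at least $4$, and the length would be at least $4h$.

Let $U_\pm(q,\omega)$ be the average of the planar winding number of $\alpha_q$ against a fixed smooth probability density, translated so as to be supported in $B_\pm$. These are smooth functions, interchanged by the deck transformation. The open sets $O_\pm=\{\alpha_q\cap B_\pm=\emptyset\}$ cover $\tilde P$, and $U_\pm$ is a locally constant integer on $O_\pm$. Near $\partial\tilde P$ the two functions are equal to the same integer. It follows that
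$$\vartheta=U_+\,dU_--U_-\,dU_+$$
is a closed $1$-form vanishing near $\partial\tilde P$.

By Stokes' theorem and the connectedness of $\tilde A$, the form $\vartheta$ has the same integral over all regular fibers of $\tilde\Pi$. The deck transformation permutes these fibers, preserves their orientations, and changes the sign of $\vartheta$. So $\int_\Gamma\vartheta=0$ for every regular fiber $\Gamma$, which is a compact oriented $1$-manifold with boundary.

Define $\psi:\tilde P\to\R/\Z$ to be $U_+U_-$ on $O_-$ and $0$ on $O_+$. The two definitions agree on the overlap, $d\psi=U_-\,dU_+$, and $\psi=0$ on $\partial\Gamma$. Hence $\int_\Gamma U_-\,dU_+$ is an integer. Since $\vartheta=d(U_+U_-)-2U_-\,dU_+$, we conclude that
$$\sum_{\partial\Gamma}U_+\equiv\sum_{\partial\Gamma}U_+^2\equiv\int_\Gamma\vartheta=0\pmod 2.$$

On the other hand, modulo $2$ the sum $\sum_{\partial\Gamma}U_+$ counts the passages of the curves $\alpha_q$, $q\in\Gamma$, over a generic point of the open unit disc. This is the mod $2$ degree of the map $(x\circ F,\Pi)$ over $\{|x|<1\}\times S^{n-2}$. That map is properly homotopic to $F$ there, because $\Pi$ is uniformly close to $y\circ F$. So $F$ has even degree, a contradiction. This proves the second inequality in \eqref{eq:bounds}, and Theorem \ref{thm:higher}. \qed

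\begin{thebibliography}{CCMOR}

\bibitem[AKKN]{AKKN} A.~Alekseev, N.~Kawazumi, Y.~Kuno and F.~Naef, \emph{The Goldman--Turaev Lie bialgebra and the Kashiwara--Vergne problem in higher genera}, arXiv:1804.09566.

\bibitem[Bir]{Bir} G.~D.~Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. 18 (1917), 199--300.

\bibitem[BM]{BM} K.~Burns and V.~S.~Matveev, \emph{Open problems and questions about geodesics}, arXiv:1308.5417.

\bibitem[CCMOR]{CCMOR} E.~W.~Chambers, G.~R.~Chambers, A.~de~Mesmay, T.~Ophelders and R.~Rotman, \emph{Constructing monotone homotopies and sweepouts}, J. Differential Geom. 119 (2021), 383--401.

\bibitem[CL1]{CL1} G.~R.~Chambers and Y.~Liokumovich, \emph{Converting homotopies to isotopies and dividing homotopies in half in an effective way}, Geom. Funct. Anal. 24 (2014), 1080--1100.

\bibitem[CL2]{CL2} G.~R.~Chambers and Y.~Liokumovich, \emph{Optimal sweepouts of a Riemannian 2-sphere}, J. Eur. Math. Soc. 21 (2019), 1361--1377; arXiv:1411.6349.

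\bibitem[CF]{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem[HR]{HR} N.~Hingston and H.-B.~Rademacher, \emph{Resonance for loop homology of spheres}, J. Differential Geom. 93 (2013), 133--174.

\bibitem[KS]{KS} Y.~Kawamoto and E.~Shelukhin, \emph{Spectral invariants over the integers}, arXiv:2310.19033.

\bibitem[T]{T} V.~G.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 635--704.

\bibitem[Wh]{Wh} H.~Whitney, \emph{On regular closed curves in the plane}, Compositio Math. 4 (1937), 276--284.

\end{thebibliography}

\end{document}
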